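# Most Efficient Estimation for Logistic Regression with Subsamples

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang (2019) showed that an un-weighted estimator improves on inverse probability weighting for logistic regression with optimal subsamples, and conditional likelihood later gave a further gain. We determine how far such improvements can go. For a subsample of size $n$ from $N$ observations, we find the exact local asymptotic minimax risk over all subsampling rules and all estimators that see only the retained points. The rules may be adaptive, may depend on the responses, and may pass through the data any number of times. We then construct an asymptotically normal one-pass estimator that attains this risk. The result holds for every limiting sampling ratio in $[0,1]$ and needs only a second moment of the covariates. For continuous covariates, the new estimator has a strictly smaller asymptotic mean squared error than the un-weighted estimator, and than the conditional likelihood estimator on any randomized Poisson design with a fixed ratio. The $\sqrt n$ rate itself can be suboptimal, and under a Lindeberg condition we obtain the sharp risk in that case too. For $d$ standard normal covariates and $\log N\ll n\ll N$, it is $2d^2/\{n\log(N/n)\}$.

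## 1. Introduction

When a data set is too large to analyze, a common remedy is to keep a small part of it and discard the rest. The analyst then has two decisions to make: which points to keep, and how to estimate from them.

For logistic regression, Wang, Zhu and Ma (2018) chose the sampling probabilities to minimize the mean squared error (MSE) of an inverse probability weighted estimator. Wang (2019) kept these probabilities and removed the weights, using the bias correction of Fithian and Hastie (2014), and obtained a smaller asymptotic covariance matrix. Han et al. (2020) and Wang and Kim (2022) developed conditional likelihood for general response-dependent probabilities. The latter paper proved that, for a given design, it is the best member of a class of conditionally unbiased estimating equations. These results optimize one decision with the other held fixed. To our knowledge, the best that can be achieved by making both decisions together has not been determined.

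We solve this joint problem. Theorem 1 is a lower bound for all rules and estimators, and Theorem 2 shows that a one-pass algorithm attains it. Theorem 3 is the resulting counterpart of the main theorem of Wang (2019). It gives a normal limit with a covariance matrix of the smallest possible trace, for all sampling ratios and under weaker moment conditions. The gain has two sources. The optimal rule thresholds a score, instead of sampling in proportion to it. The optimal estimator also uses the information carried by the fact that a point was discarded.

Several related lines of work should be mentioned. Thresholding is known to be optimal when selection depends only on the covariates; see Pronzato and Wang (2021) for an online method, and Kolossov, Montanari and Tandon (2023) and Yang et al. (2026). Wang, Yang and Stufken (2019) obtained rates faster than $\sqrt n$ in linear regression by selecting extreme covariates. Fu and Ning (2026) found minimax rates, up to logarithmic factors, for imbalanced logistic regression when labels are unseen before selection. Wang and Xi (2026) studied the second-order risk of weighted estimators. That unselected units are informative is familiar from two-phase studies (Breslow, McNeney and Wellner, 2003) and from censoring in sensor networks (Rago, Willett and Bar-Shalom, 1996). Our bound has a dual form in the spirit of Elfving (1952). Its proof bounds the Fisher information of an interactive protocol, as Barnes, Han and Özgür (2020) did for communication constraints.

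A different approach supplements the subsample with sums computed over the full data, such as a gradient (Lumley, 2018; Su, Wang and Wang, 2023; Su and Wang, 2024). Those methods can reach full-data efficiency. They use the values of the discarded points, so they solve a different problem, and we claim no improvement over them.

Section 2 sets up the model and defines the class of procedures. Section 3 gives the efficiency bound, and Section 4 gives the estimator that attains it. Section 5 compares it with existing estimators, and Section 6 summarizes. All proofs are in the appendix.

## 2. Model setup and subsampling procedures

Let $z_i=(x_i,y_i)$, $i=1,\dots,N$, be independent copies of $z=(x,y)$. The covariate $x\in\mathbb R^d$ has an unknown distribution $F$, and
$$
\Pr(y=1\mid x)=p(x,\beta)=\frac{e^{x^T\beta}}{1+e^{x^T\beta}}.
$$
Denote this law by $P_{\beta,F}$ and the true law by $P_t=P_{\beta_t,F}$. Write $p=p(x,\beta_t)$, $\phi=p(1-p)$ and $M=E(\phi xx^T)$. The target is $L\beta$ for a fixed nonzero $k\times d$ matrix $L$, and the loss is squared error. The choice $L=I$ corresponds to A-optimality. We use $|\cdot|$ for the Euclidean and Frobenius norms, $\langle A,B\rangle=\operatorname{tr}(AB^T)$, and $\operatorname{var}(S)=E|S-ES|^2$. Throughout, $n\le N$ and $n\to\infty$, while $d$ and $k$ are fixed.

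Wang (2019) draws $n$ points with probabilities proportional to $|y_i-p(x_i,\hat\beta_0)|h(x_i)$, where $\hat\beta_0$ is a pilot estimator. The estimator $\hat\beta_{uw}$ is the un-weighted logistic fit plus $\hat\beta_0$. Theorem 1 of that paper shows that if $n/N\to0$, then
$$
\sqrt n(\hat\beta_{uw}-\beta_t)\to N(0,\Sigma_h),\qquad \Sigma_h=4E\{\phi h(x)\}\,[E\{\phi h(x)xx^T\}]^{-1}. \tag{1}
$$

A *design* is a measurable function $a(z)\in[0,1]$, and Poisson subsampling retains $z_i$ with probability $a(z_i)$. Write $a_y=a(x,y)$. The conditional likelihood estimator has asymptotic covariance matrix $\{N\mathcal I(a)\}^{-1}$, where
$$
\mathcal I(a)=E\Big\{\frac{pa_1(1-p)a_0}{pa_1+(1-p)a_0}\,xx^T\Big\}. \tag{2}
$$
By Theorem 2 of Wang and Kim (2022), it is at least as efficient as the weighted estimator and the Poisson estimator of Wang (2019) on the same design.

We compare these methods with everything in the following class.

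**Definition 1.** A *subsampling procedure* draws a random seed independently of the data and then takes an almost surely finite number of steps. At each step it names an index $i$ not yet retained and a set $\mathcal A$, both measurable functions of the seed and the earlier answers. If $z_i\in\mathcal A$, then $z_i$ is retained and revealed. Otherwise the procedure learns only that $z_i\notin\mathcal A$. The seed and the answers form the *transcript*, and the estimator $\hat\theta$ is any function of the transcript. The number of retained points is denoted by $n^*$.

The class contains Poisson subsampling with any pilot or sequential tuning, and it allows any number of passes. Sampling with replacement is covered up to a negligible overshoot: give each point a Poisson clock whose rate is its sampling weight, and ask at closely spaced times whether the clock has rung.

Fix a sequence $b=b_N\to\infty$ with $b^2/n\to0$, and put $\epsilon=1/\log(n/b^2)$.

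**Assumption 1.** $E(xx^T)$ is finite and positive definite.

**Assumption 2.** $(N/n)\,E[|x|^2\mathbf 1\{|x|>b\}]\to0$.

For the A- and L-optimal probabilities, Wang (2019) requires four moments. Assumption 2 is needed only in Theorems 1 and 2. It is a Lindeberg condition, and it follows from Assumption 1 when $n/N$ stays away from zero. A suitable $b$ also exists in each of these cases:

- the covariates are bounded;
- they are normal and $n/\log N\to\infty$;
- $E|x|^q<\infty$ for some $q>2$ and $n/N^{2/q}\to\infty$.

Risks are evaluated over the shrinking neighborhoods
$$
\mathcal U_N=\{P_{\beta,F'}:\ |\beta-\beta_t|\le\epsilon/b,\ \ |dF'/dF-1|\le\epsilon\}.
$$
A procedure has *budget* $n$ if $En^*\le n$ under every law in $\mathcal U_N$.

## 3. The efficiency bound

Let $\mathcal S$ be the space of square-integrable $\mathbb R^k$-valued functions $S(z)$ such that $S(x,1)-S(x,0)=B_Sx$ for some $k\times d$ matrix $B_S$. Equivalently,
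$$
S(z)=(y-p)B_Sx+g(x).
$$
After centering, $S$ is the score of a submodel that perturbs both $\beta$ and $F$.

Suppose that $z$ is observed with probability $a(z)$, and that otherwise we learn only that it was discarded. The trace of the remaining Fisher information is the variance of the conditional mean of $S$ given what is observed. With $\alpha=Ea$, it equals
$$
J(a,S)=E\{a|S-ES|^2\}+\frac{|\operatorname{cov}(a,S)|^2}{1-\alpha}
=\operatorname{var}(S)-\inf_{c\in\mathbb R^k}E\{(1-a)|S-c|^2\}, \tag{3}
$$
where $0/0=0$. Now charge a price $\lambda\ge0$ for each retained point. Optimizing over $a$ pointwise gives
$$
\Gamma_\lambda(S):=\sup_a\{J(a,S)-\lambda Ea\}=\operatorname{var}(S)-\inf_{c}E\min(|S-c|^2,\lambda). \tag{4}
$$
Thus it is best to retain the points whose score is far from a default value $c$.

For $0<\rho\le1$, define
$$
\|S\|_\rho^2=\min_{\lambda\ge0}\{\lambda+\rho^{-1}\Gamma_\lambda(S)\},
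$$
and let $\|S\|_0=\sup_{\rho>0}\|S\|_\rho$. For $\rho\in[0,1]$, our efficiency bound is
$$
r(\rho)=\max\{\langle L,B_S\rangle^2:\ S\in\mathcal S,\ \|S\|_\rho\le1\}. \tag{5}
$$
By Lemma 1 in the appendix, the maximum is attained, $r$ is continuous and nondecreasing, and $r(1)=\operatorname{tr}(LM^{-1}L^T)$.

Choose a maximizer whose matrix $B_\rho$ satisfies $\langle L,B_\rho\rangle=\sqrt{r(\rho)}$, and put
$$
V(\rho)=\sqrt{r(\rho)}\,LB_\rho^T .
$$
Multiplying $S$ by an orthogonal matrix preserves $\|S\|_\rho$. The polar decomposition therefore shows that $V(\rho)$ is symmetric and positive semi-definite, with trace $r(\rho)$. Write $r_N=r(n/N)$.

**Theorem 1.** *Under Assumptions 1 and 2, every sequence of subsampling procedures with budget $n$ satisfies*
$$
\lim_{K\to\infty}\liminf_{N\to\infty}\ \sup_{P_{\beta,F'}\in\mathcal U_N}E\min\Big\{\frac n{r_N}|\hat\theta-L\beta|^2,\ K\Big\}\ge1. \tag{6}
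$$

No unbiasedness or regularity is required of $\hat\theta$, and $n/N$ need not converge.

## 4. Most efficient estimator

The optimal rule depends on $\beta_t$ and on the part of $F$ that has probability about $n/N$, which a uniform pilot may never see. We therefore learn the rule while sampling.

Step 1 below is a uniform pilot. Step 2 finds the scale of the informative covariates by a variant of online leverage sampling (Cohen, Musco and Pachocki, 2016), and refines the pilot with the un-weighted estimator. Step 3 solves (5) by stochastic primal-dual updates (Zinkevich, 2003; Nemirovski et al., 2009).

In this section $\rho=n/N$. Let $\chi(u)=\int_0^u\min(1,t_+/\epsilon)\,dt$, a smoothed version of $u_+=\max(u,0)$, and define
$$
H(v,c,\lambda)=\chi(|v-c|^2-\lambda)+2c^Tv-|c|^2 .
$$
Let $\mathcal C=\{c\in\epsilon^5\mathbb Z^k:|c|\le\epsilon^{-3}\}$ be the set of default values. The state $\vartheta=(B,\lambda,\omega)$ consists of a $k\times d$ matrix, a scalar, and a vector indexed by $\mathcal C\setminus\{0\}$. It ranges over
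$$
\Theta=\Big\{|B|\le\epsilon^{-1},\quad 0\le\lambda\le\epsilon^{-1},\quad \omega\ge0,\quad \sum_{c\ne0}\omega(c)\le\min(\rho^{-1},\epsilon^{-3})\Big\}.
$$
Each $\omega$ defines a probability distribution $w$ on $\mathcal C$ by $w(c)=\rho\,\omega(c)$ for $c\neq0$.

---

**Algorithm 1.** Throughout, treat any point with $|x_i|>b$ as the point $(0,y_i')$, where $y_i'$ is a fair coin. If $n$ points have been retained before the end, stop and return $\hat\theta=0$.

**Step 1: obtain the pilot.** Retain the first $\lceil\epsilon n\rceil$ points. Let $\hat\beta_0$ be their maximum likelihood estimator, or $0$ if it is not defined.

**Step 2: obtain the scale and the refined pilot.** Let $T_1=\lceil\epsilon N\rceil$, $m=\rho T_1$ and $G_1=I$. Index the next $T_1$ points by $i$. Retain point $i$, writing $\delta_i=1$, with probability $|y_i-p(x_i,\hat\beta_0)|\mathbf 1\{x_i^TG_i^{-1}x_i>1\}$. Then set
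$$
G_{i+1}=(1-\rho/2)G_i+(\rho/2)I+\delta_ix_ix_i^T .
$$
At the end, compute $A=I+m^{-1}\sum_i\delta_ix_ix_i^T$ and
$$
\hat\beta_1=\hat\beta_0+\arg\max_{\beta}\Big[\sum_i\delta_i\{y_ix_i^T\beta-\log(1+e^{x_i^T\beta})\}-\tfrac m2|\beta|^2\Big].
$$
Put $s=|LA^{-1/2}|$, $\tilde L=LA^{-1/2}/s$ and $\ell(z)=\{y-p(x,\hat\beta_1)\}A^{-1/2}x$.

**Step 3: sample and update.** Start from $\vartheta_1=0$. Index the next $T=\lfloor(1-\sqrt\epsilon)N\rfloor$ points by $i$, and do the following for each.

1. Define $S_i(z)=B_i\ell(z)+g_i(x)$, where $g_i(x)$ is the minimizer of smallest norm of
$$
g\mapsto\sum_{c\in\mathcal C}w_i(c)\,E_{\hat\beta_1}\{H(B_i\ell(z)+g,c,\lambda_i)\mid x\}. \tag{7}
$$
2. Draw $c_i\sim w_i$ and $\xi_i\sim\mathrm{Bernoulli}(\epsilon\rho)$. Let $\delta_i=1$ with probability $\chi'(|S_i(z_i)-c_i|^2-\lambda_i)$, and $\delta_i=0$ otherwise. Retain $z_i$ if $\delta_i=1$ or $\xi_i=1$.
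3. Set $\psi_i=S_i(z_i)$ if $\delta_i=1$, and $\psi_i=c_i$ otherwise.
4. Let $\vartheta_{i+1}$ be the Euclidean projection of $\vartheta_i+\eta\hat\Delta_i$ on $\Theta$, where $\eta=\rho/(b\sqrt n)$ and
$$
\hat\Delta_i=\Big(2\tilde L-\frac2\rho(\psi_i-c_i)\ell(z_i)^T,\ \ \frac{\delta_i}\rho-1,\ \ \frac{\xi_i}{\epsilon\rho}\big\{H(S_i(z_i),c,\lambda_i)-H(S_i(z_i),0,\lambda_i)\big\}_{c\ne0}\Big).
$$

**Output.**
$$
\hat\theta=L\hat\beta_1+\frac{s}{\rho T}\sum_{i=1}^T\psi_i,\qquad \hat V=\Big(\frac s{\rho T}\Big)^2\sum_{i=1}^T\psi_i\psi_i^T .
$$

---

Neither $\psi_i$ nor $\hat\Delta_i$ depends on the value of a discarded point. Algorithm 1 is therefore a subsampling procedure. It makes one pass and retains at most $n$ points.

**Theorem 2.** *Let Assumptions 1 and 2 hold, and let the data follow any sequence of laws in $\mathcal U_N$, with coefficients $\beta_N$. Then the Prokhorov distance between the law of*
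$$
\sqrt{n/r_N}\,(\hat\theta-L\beta_N)
$$
*and $N\{0,V(n/N)/r_N\}$ tends to zero, and $\{n\hat V-V(n/N)\}/r_N\to0$ in probability. In particular, Algorithm 1 attains equality in (6).*

The local asymptotic minimax risk is thus $r(n/N)/n$, and additional passes through the data cannot reduce it. On the $\sqrt n$ scale used in (1), Assumption 2 is not needed.

**Theorem 3.** *Let Assumption 1 hold and let $n/N\to\rho\in[0,1]$. Along any sequence of laws in $\mathcal U_N$, Algorithm 1 satisfies*
$$
\sqrt n(\hat\theta-L\beta_N)\to N\{0,V(\rho)\}
$$
*in distribution, and $n\hat V\to V(\rho)$ in probability. Every sequence of procedures with budget $n$ satisfies*
$$
\lim_{K\to\infty}\liminf_{N\to\infty}\sup_{\mathcal U_N}E\min\{n|\hat\theta-L\beta|^2,K\}\ge r(\rho)=\operatorname{tr}V(\rho).
$$

**Remark 1.** Assumption 2 cannot be deleted from Theorem 2, because (5) may be dominated by covariate values too rare to occur in the data. Appendix A.4 gives an example in which no procedure attains $r_N/n$.

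## 5. Comparison with existing estimators

Call the covariate *continuous* if it has a Lebesgue density, apart from a possible intercept. Assumption 1 is in force in this section. We first compare with (1).

**Proposition 1.** *For every $h\ge0$ for which $\Sigma_h$ is finite and positive definite,*
$$
r(0)\le\operatorname{tr}(L\Sigma_hL^T),
$$
*and the inequality is strict if $x$ is continuous. Moreover, $r(0)=0$ if and only if $Lv=0$ for every $v$ such that $v^Tx$ is essentially bounded.*

When $r(0)=0$, the efficiency of $\hat\beta_{uw}$ relative to Algorithm 1 tends to zero as $n/N\to0$.

Next we compare with conditional likelihood. Let $r_c(\rho)$ be the infimum of $\rho\operatorname{tr}\{L\mathcal I(a)^{-1}L^T\}$ over designs with $Ea\le\rho$ and $\mathcal I(a)$ nonsingular. These designs are allowed to depend on the true law.

**Proposition 2.** *For $0<\rho\le1$,*
$$
r(\rho)\le r_c(\rho)\le4r(\rho),
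$$
*and the constant $4$ cannot be reduced. If $x$ is continuous, then*
$$
r(\rho)<\rho\operatorname{tr}\{L\mathcal I(a)^{-1}L^T\}
$$
*for every such design with $\Pr\{0<a(z)<1\}>0$.*

The strict inequality covers local case-control sampling, local uncertainty sampling, and the A- and L-optimal probabilities, at any fixed ratio below one. The factor $4$ is approached in the intercept-only model. There, with $q=\min(p,1-p)$,
$$
r(\rho)=\frac{\max(q,\rho)}{q(1-q)},\qquad r_c(\rho)\ge4. \tag{8}
$$

Finally, we evaluate the bound in a case where $r(0)=0$.

**Proposition 3.** *Let $x_\circ\sim N(\mu,\Omega)$ with $\Omega$ nonsingular. Suppose that either $x=x_\circ$ and $L=L_\circ$, or $x=(1,x_\circ^T)^T$ and $L=(0,L_\circ)$. Then, for every $\beta_t$,*
$$
r(\rho)\sim\frac{2\|L_\circ\Omega^{-1/2}\|_*^2}{\log(1/\rho)}\qquad(\rho\to0),
$$
*where $\|\cdot\|_*$ is the sum of the singular values.*

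For standard normal covariates, $L=I$ and $\log N\ll n\ll N$, the minimax MSE is therefore asymptotic to $2d^2/\{n\log(N/n)\}$. By (1), the un-weighted estimator has asymptotic MSE of order $1/n$.

## 6. Summary

We have identified the smallest asymptotic MSE that can be achieved from a subsample in logistic regression, and have given a one-pass estimator that achieves it with a consistent covariance estimator. Conditional likelihood on its best Poisson design loses a factor of at most four. The un-weighted estimator with a fixed $h$ can lose an unbounded factor.

The results are first-order and unconditional, and they assume a correctly specified model of fixed dimension. They do not cover the misspecified models also treated by Wang (2019). The tuning of Algorithm 1 was chosen to simplify the proof: $\epsilon$ decreases slowly and the grid $\mathcal C$ is large. We make no claim about its finite-sample performance or running time.

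## Appendix A. Proofs and technical details

Unless stated otherwise, $\rho=n/N$ and $\|S\|=\|S\|_\rho$. A subscript or extra argument indicates the underlying law when needed. The constant $C$ may depend on $P_t$, $L$, $d$ and $k$, but not on $N$. Put $\zeta=b/\sqrt n=e^{-1/(2\epsilon)}$. Then $\epsilon^{-C}\zeta\to0$ for every fixed $C$.

We also use the norm
$$
[S]^2=\sup_{a:\,Ea\le\rho}\rho^{-1}E(a|S|^2)=\min_{\lambda\ge0}\{\lambda+\rho^{-1}E(|S|^2-\lambda)_+\}.
$$
The two expressions agree by the Neyman–Pearson lemma. Taking $a\equiv\rho$ shows that $E|S|^2\le[S]^2$.

### A.1 Proofs for the efficiency bound

We state two lemmas, prove Theorem 1, and then prove the lemmas.

**Lemma 1.** *Let $0<\rho\le1$ and let $S$ be square integrable.*

*(a) $\|S\|^2$ is the least value of $\lambda+\gamma$ over $\lambda,\gamma\ge0$ such that $J(a,S)\le\lambda Ea+\gamma\rho$ for all $a$. The map $\|\cdot\|$ is a seminorm that depends only on the law of $S-ES$, and $\operatorname{var}(S)\le\|S\|^2\le\operatorname{var}(S)/\rho$.*

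*(b) $[S-ES]\le\|S\|\le[S]+(E|S|^2)^{1/2}\le2[S]$.*

*(c) If $S\in\mathcal S$, $ES=0$ and $\|S\|\le1$, then*
$$
\operatorname{tr}(B_SMB_S^T)\le1,\qquad E(|S|^2-1)_+\le\rho,\qquad E\{\phi(|B_Sx|^2-4)_+\}\le4\rho .
$$

*(d) If $|dP'/dP-1|\le t\le1/2$, then $\|S\|_{P'}^2\le(1+Ct)\|S\|_P^2$ with an absolute constant $C$.*

*(e) The maximum in (5) is attained for every $\rho\in[0,1]$, and $r$ is continuous and nondecreasing. A centered maximizer $S_0$ for $\rho=0$ satisfies $|S_0|\le1$ and $|B_0x|\le2$ almost surely.*

**Lemma 2.** *Let $P_\tau$, $\tau\in\mathbb R^k$, have positive densities with respect to a common measure. Suppose the densities are continuously differentiable in $\tau$, with locally dominated derivatives and square-integrable scores $S_\tau$. If a procedure satisfies $E_\tau n^*\le n$, then the Fisher information of its transcript has trace at most $n\|S_\tau\|_{P_\tau}^2$.*

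**Proof of Theorem 1.** Let $S=(y-p)Bx+g(x)$ be a centered maximizer in (5), and let $\lambda\le1$ attain the minimum defining $\|S\|$. By Lemma 1(c), $|B|\le C$.

*Truncation.* Put $b'=b/\epsilon$ and $\mathcal T=\{|Bx|>b'\}$. Assumption 2 gives $E(|Bx|^2\mathbf 1_{\mathcal T})=o(\rho)$, and hence $\Pr(\mathcal T)=o(\rho)$. By Jensen's inequality and Lemma 1(c), $E(|g|^2-1)_+\le\rho$. Hence $\Pr(|g|>b')=o(\rho)$ as well. Define
$$
S'=(y-p)Bx\,\mathbf 1_{\mathcal T^c}+g\,\mathbf 1\{|g|\le b'\}.
$$
The two summands are orthogonal, so $\operatorname{var}(S')\le\operatorname{var}(S)$. Since $\Pr(S'\ne S)=o(\rho)$, formula (4) gives $\Gamma_\lambda(S')\le\Gamma_\lambda(S)+o(\rho)$. Thus $\|S'\|\le1+o(1)$ and $|S'|\le2b'$.

*The submodel.* Fix $K$. For $|\tau|\le K$, put $\beta_\tau=\beta_t+B^T\tau/\sqrt n$. Let $\tilde P_\tau$ have density proportional to $\exp(\tau^TS'/\sqrt n)$ with respect to $P_t$. Off $\mathcal T$, its conditional log odds are exactly $x^T\beta_\tau$. Obtain $P_\tau$ from $\tilde P_\tau$ by setting the conditional log odds to $x^T\beta_\tau$ on $\mathcal T$ too.

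Since $d\tilde P_\tau/dP_t=1+O(\zeta/\epsilon)$, we have $P_\tau\in\mathcal U_N$ for large $N$. The score of $P_\tau$ is
$$
n^{-1/2}\big[S'-E_\tau S'+\{y-p(x,\beta_\tau)\}Bx\,\mathbf 1_{\mathcal T}\big].
$$
On $\mathcal T$, $S'$ does not depend on $y$, so $S'$ has the same law under $P_\tau$ and $\tilde P_\tau$. By Lemma 1(a,d), the expression in brackets has seminorm at most $1+o(1)$ under $P_\tau$. By Lemma 2, the information in the transcript has trace at most $1+o(1)$, uniformly in $|\tau|\le K$.

*The risk.* Let $\Sigma=LB^T/\sqrt{r_N}$, which is positive semi-definite with trace one. Then $\sqrt{n/r_N}\,L(\beta_\tau-\beta_t)=\Sigma\tau$ lies in the ball of radius $K$. Let $\hat\tau$ be the projection of $\sqrt{n/r_N}(\hat\theta-L\beta_t)$ on that ball. Then
$$
|\hat\tau-\Sigma\tau|^2\le\min\{(n/r_N)|\hat\theta-L\beta_\tau|^2,\ 4K^2\}.
$$

We finish with the van Trees argument (Gill and Levit, 1995). Give $\tau$ a smooth prior density $\pi$ supported in the ball, with $\int|\nabla\pi|^2/\pi=C/K^2$. Let $f_\tau$ be the likelihood of the transcript. Integration by parts gives
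$$
E\langle\hat\tau-\Sigma\tau,\nabla_\tau\log(\pi f_\tau)\rangle=\operatorname{tr}\Sigma=1 .
$$
By the Cauchy–Schwarz inequality, $E|\hat\tau-\Sigma\tau|^2\ge\{1+o(1)+C/K^2\}^{-1}$. This proves (6). ∎

**Proof of the lower bound in Theorem 3.** If $\rho>0$, Assumption 2 holds and $r_N\to r(\rho)$, so Theorem 1 applies. If $\rho=0$ and $r(0)>0$, repeat the proof with $S=S_0$ and with $r(0)$ in place of $r_N$. By Lemma 1(e), no truncation occurs, so Assumption 2 is not used. If $r(0)=0$, there is nothing to prove. ∎

#### A.1.1 Proof of Lemma 1

(a) The first statement follows from (4). For each $a$, $J(a,\cdot)$ is a nonnegative quadratic form. Therefore
$$
\|S+S'\|^2\le(1+t)\|S\|^2+(1+1/t)\|S'\|^2\qquad(t>0),
$$
which gives the triangle inequality. The two variance bounds follow by taking $a\equiv1$ and $\lambda=0$, respectively.

(b) We have $|\operatorname{cov}(a,S)|^2\le\alpha(1-\alpha)\operatorname{var}(S)$. For centered $S$, (3) thus gives
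$$
E(a|S|^2)\le J(a,S)\le E(a|S|^2)+\alpha E|S|^2 .
$$
Hence $[S]^2\le\|S\|^2\le[S]^2+E|S|^2$. For general $S$ with mean $\mu$,
$$
\|S\|^2\le([S]+|\mu|)^2+E|S|^2-|\mu|^2\le\{[S]+(E|S|^2)^{1/2}\}^2 .
$$

(c) The first bound follows from $\operatorname{tr}(B_SMB_S^T)\le\operatorname{var}(S)$, and the second from $[S]\le1$. For the third, one of $|S(x,0)|$ and $|S(x,1)|$ is at least $|B_Sx|/2$, and both responses have conditional probability at least $\phi$.

(d) Normalize so that $ES=0$ and $\|S\|_P=1$. Primes refer to $P'$. Then $E|S|^2\le1$ and $|\mu'|\le t$, so
$$
E'(a|S-\mu'|^2)\le(1+Ct)E(a|S|^2)+Ct\alpha .
$$
Write $\operatorname{cov}'(a,S)=E'\{(a-\alpha)(S-\mu')\}$. Since $\operatorname{var}(a)\le\alpha(1-\alpha)$,
$$
|\operatorname{cov}'(a,S)-\operatorname{cov}(a,S)|\le2t\sqrt{\alpha(1-\alpha)} .
$$
Also $|\operatorname{cov}(a,S)|^2\le\alpha(1-\alpha)$ and $1-\alpha'\ge(1-t)(1-\alpha)$. By (3), $J'(a,S)\le(1+Ct)J(a,S)+Ct\alpha$. Now use $\alpha\le\alpha'/(1-t)$ and (a).

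(e) For $\rho>0$, the set $\{S\in\mathcal S:ES=0,\ \|S\|_\rho\le1\}$ is convex, closed and bounded in $L^2$, hence weakly compact. The map $S\mapsto B_S=E\{S(y-p)x^T\}M^{-1}$ is weakly continuous, so the maximum is attained.

For $0<\rho'\le\rho$, we have $\|S\|_\rho^2\le\|S\|_{\rho'}^2\le(\rho/\rho')\|S\|_\rho^2$. This gives monotonicity, and continuity on $(0,1]$. The compact sets decrease as $\rho\downarrow0$, which gives attainment and continuity at $0$. Finally, (c) holds for $S_0$ with every $\rho>0$, which gives the two bounds. ∎

#### A.1.2 Proof of Lemma 2

Let $\mathcal A_i$ be the union of the sets queried about point $i$. By induction on the steps, given the transcript, the unretained points are independent with laws $P_\tau(\cdot\mid\mathcal A_i^c)$. The likelihood is the product of the densities of the retained points and the probabilities $P_\tau(\mathcal A_i^c)$ of the others. Its score is therefore $\sum_iX_i$, where
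$$
X_i=E_\tau\{S_\tau(z_i)\mid\text{transcript}\}.
$$

Each $X_i$ is the terminal value of an $L^2$-bounded martingale indexed by the steps. At each step only the martingale of the queried point changes, and that point is chosen predictably. Hence the $X_i$ are orthogonal.

Fix the seed and all points other than $z_i$. Run the procedure with the answer "not retained" to every query about $i$, and let $\mathcal A$ be the union of the sets queried about $i$ in this run. In the actual run, $z_i$ is retained exactly when $z_i\in\mathcal A$. If it is not retained, then $\mathcal A_i=\mathcal A$. The conditional expectation of $|X_i|^2$ is thus $J(\mathbf 1_{\mathcal A},S_\tau)$.

Take $\lambda$ and $\gamma$ as in Lemma 1(a) and sum over $i$. The trace of the information is at most $\lambda E_\tau n^*+\gamma\rho N\le n(\lambda+\gamma)$. ∎

### A.2 Proofs for the most efficient estimator

We analyze Algorithm 1 without the cap on $n^*$, and show at the end that the cap is reached with probability tending to zero.

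Replacing the points with $|x|>b$ turns a logistic law into a logistic law with the same coefficient and with $|x|\le b$. Let $P_t^b$ be the image of $P_t$, and let $r^b$, $B^b$ and $V^b$ be the quantities of Section 3 for $P_t^b$ at $\rho=n/N$.

From now on, $P$ is the image of the actual data law in $\mathcal U_N$, and $\beta=\beta_N$. Let $Q$ have the same covariate distribution as $P$ and coefficient $\hat\beta_1$. We have $dP/dP_t^b=1+O(\epsilon)$, so $r(\rho;P)=\{1+O(\epsilon)\}r^b$ by Lemma 1(d).

**Lemma 3.** *Under Assumption 2, $\limsup r^b/r_N\le1$. Under Assumption 1 alone, if $n/N\to0$, then $\limsup r^b\le r(0)$.*

**Lemma 4.** *Steps 1 and 2 retain at most $C\epsilon n$ points, and the following statements hold.*

*(a) $|A^{1/2}(\hat\beta_1-\beta)|=O_P\{(\epsilon n)^{-1/2}\}$.*

*(b) With probability tending to one, $E_P(|\ell|^2-4d)_+\le C\rho$, where the expectation is over a new point.*

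*(c) $|B^bA^{1/2}|=O_P(1)$ and $r^b/s^2=O_P(1)$. With probability tending to one, $s^2\le Cr^b$.*

Put $\tilde r=r(\rho;Q)/s^2$. Since $A\succeq I$, Lemmas 1(d) and 4 show that $\tilde r=\{1+o_P(1)\}r^b/s^2$. They also show that the following event has probability tending to one:
$$
\mathcal E=\big\{b|\hat\beta_1-\beta|\le\zeta/\epsilon,\quad E_Q(|\ell|^2-4d)_+\le C\rho,\quad 1/C\le\tilde r\le1/\epsilon\big\}.
$$
We work on $\mathcal E$, where $dP/dQ=1+O(\zeta/\epsilon)$.

In Step 3, $E_P$ and $E_Q$ denote expectations over the current point and its randomizers, given the past. Define
$$
\sigma_i^2=\rho^{-1}E_Q|\psi_i|^2,\qquad \kappa_i=\rho^{-1}E_Q\delta_i,\qquad D_i=\rho^{-1}E_Q\{(\psi_i-c_i)\ell^T\},
$$
and denote their averages over $i$ by $\bar\sigma^2$, $\bar\kappa$ and $\bar D$. Because $c_i$ is independent of $z_i$ and $E_Q\ell=0$, we also have $D_i=\rho^{-1}E_Q(\psi_i\ell^T)$.

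We record some elementary facts. The function $H$ is jointly convex in $(v,\lambda)$. Since $(u-\epsilon)_+\le\chi(u)\le u\chi'(u)\le u_+$,
$$
|v|^2-\min(|v-c|^2,\lambda+\epsilon)\le H(v,c,\lambda)\le|v|^2 . \tag{9}
$$
Thus (7) has a minimizer, and comparison with $g=0$ gives $|g_i|^2\le\lambda_i+\epsilon$. The minimizer of smallest norm is measurable, being the limit of ridge-penalized minimizers.

The gradient of $H$ in $v$ is $2\{c+\chi'(|v-c|^2-\lambda)(v-c)\}$. The first-order condition for (7) and the bound on $g_i$ therefore give
$$
E_Q(\psi_i\mid x_i)=0,\qquad |\psi_i|\le\epsilon^{-C}b . \tag{10}
$$
Next, $|\psi_i-c_i|^2\le2|\psi_i|^2+2\epsilon^{-6}\delta_i$, and $\rho^{-1}E_Q(\delta_i|\ell|^2)\le4d\kappa_i+C$ on $\mathcal E$. Since $\psi_i-c_i$ vanishes when $\delta_i=0$,
$$
\rho^{-1}E_Q\{|\psi_i-c_i|^2+|\psi_i-c_i||\ell|\}\le\epsilon^{-C}(1+\sigma_i^2+\kappa_i). \tag{11}
$$

For a distribution $w$ allowed by $\Theta$, put
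$$
\Lambda_w(S,\lambda)=\lambda+\rho^{-1}\sum_cw(c)E_QH(S,c,\lambda).
$$

**Lemma 5.** *Let $0\le\lambda\le1/\epsilon$ and $\Lambda=\max_w\Lambda_w(S,\lambda)$. If $\Lambda\le2/\epsilon$, then $\|S\|_Q^2\le(1+C\epsilon)\Lambda+C\epsilon$.*

**Lemma 6.** *With probability tending to one,*
$$
\bar\sigma^2+\frac2\epsilon|\bar D-\tilde L|+\frac1\epsilon(\bar\kappa-1)_+\le(1+C\epsilon)\tilde r . \tag{12}
$$

**Proof of Theorems 2 and 3.** Since $\tilde r=O_P(1)$, Lemma 6 gives $|\bar D-\tilde L|=O_P(\epsilon)$ and $\bar\kappa\le1+O_P(\epsilon)$.

*Bias.* Let $u=A^{1/2}(\beta-\hat\beta_1)$ and $p_1=p(x,\hat\beta_1)$. Then $L(\beta-\hat\beta_1)=s\tilde Lu$, and
$$
\frac{dP}{dQ}-1=\frac{(y-p_1)\{p(x,\beta)-p_1\}}{p_1(1-p_1)}=\ell^Tu\,\{1+O(\zeta/\epsilon)\}.
$$
By (10) and the independence of $c_i$ and $z_i$, $E_P\psi_i=E_Q\{(\psi_i-c_i)(dP/dQ-1)\}$. Using (11),
$$
\frac1{\rho T}\sum_iE_P\psi_i=\bar Du+O_P(\epsilon^{-C}\zeta|u|).
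$$
By Lemma 4(a), $(\bar D-\tilde L)u=O_P(\sqrt{\epsilon/n})$. Put $\psi_i'=s\psi_i/\sqrt{r^b}$. Since $s^2/r^b=O_P(1)$, we obtain
$$
\sqrt{n/r^b}\,(\hat\theta-L\beta)=\frac{\sqrt n}{\rho T}\sum_i(\psi_i'-E_P\psi_i')+o_P(1). \tag{13}
$$

*Covariance.* Let $S^b$ be the maximizer for $P_t^b$ with matrix $B^b$, recentered under $Q$. By Lemma 1(d), $\|S^b\|_Q\le1+o(1)$. Let $\tilde S_i$ be the conditional $Q$-mean of $S^b(z_i)$ given the past and $(c_i,\delta_i,\delta_iz_i)$. Write $\operatorname{av}(X)=(\rho T)^{-1}\sum_iE_QX_i$.

Apply Lemma 1(a) to the design corresponding to each value of $c_i$, and use Lemma 6. This gives
$$
\operatorname{av}|\tilde S|^2\le\|S^b\|_Q^2\max(1,\bar\kappa)\le1+o_P(1),\qquad \operatorname{av}|\psi'|^2\le1+o_P(1).
$$
The variable $\psi_i$ is a function of the conditioning variables, and $S^b-B^bA^{1/2}\ell$ is a function of $x$. Hence (10) and Lemma 4(c) give
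$$
\operatorname{av}(\psi'\tilde S^T)=\frac{s}{\sqrt{r^b}}\,\bar DA^{1/2}(B^b)^T=\frac{V^b}{r^b}+o_P(1).
$$
The matrix $V^b/r^b$ has trace one. It follows that $\operatorname{av}|\psi'-\tilde S|^2=o_P(1)$, and so
$$
\operatorname{av}(\psi'\psi'^T)=V^b/r^b+o_P(1).
$$

Replacing $E_Q$ by $E_P$ and centering change this by $o_P(1)$, because $dP/dQ=1+o(1)$ and $|E_P\psi_i|^2=o(1)E_Q|\psi_i|^2$. Also $\rho T/n\to1$, and the martingale increments in (13) are at most $\epsilon^{-C}\zeta$.

A martingale array with uniformly vanishing increments, whose predictable covariance converges in probability to a constant matrix, is asymptotically normal with that covariance (Hall and Heyde, 1980, Corollary 3.1). Applying this along subsequences, (13) is asymptotically $N(0,V^b/r^b)$. The difference between $n\hat V/r^b$ and its compensator is a martingale with predictable variance $O_P(\epsilon^{-C}\zeta^2)$. Hence $(n\hat V-V^b)/r^b\to0$ in probability.

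*Budget.* The number of points retained in Step 3 has compensator at most
$$
\rho T[\{1+O(\zeta/\epsilon)\}\bar\kappa+\epsilon]\le n(1-\sqrt\epsilon)\{1+O_P(\epsilon)\},
$$
and it differs from its compensator by $O_P(\sqrt n)$. Adding the $O(\epsilon n)$ points from Steps 1 and 2 gives $n^*<n$ with probability tending to one.

*Identification of the limit.* Let $(r,B,V)$ be the quantities for $P_t$ at $n/N$ in the case of Theorem 2, and at the limiting ratio in the case of Theorem 3. If $r=0$, then $r^b\to0$ by Lemma 3, and we are done.

Otherwise, $\limsup r^b/r\le1$. Pass to a subsequence on which $V^b/r\to\Sigma'$ and $V/r\to\Sigma$. Then $\operatorname{tr}\Sigma'\le1=\operatorname{tr}\Sigma$.

For a $k\times k$ matrix $W$ near $I$, apply the lower bound already proved to the estimator $W\hat\theta$ of $WL\beta$. The constant (5) for $WL$ is at least $\langle WL,B\rangle^2=r\{\operatorname{tr}(WV/r)\}^2$. The normal limit above holds along every sequence in $\mathcal U_N$, so
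$$
\operatorname{tr}(W\Sigma'W^T)\ge\{\operatorname{tr}(W\Sigma)\}^2 .
$$
At $W=I$ equality must hold. The gradients of the two sides therefore agree there, which gives $\Sigma'=\Sigma$. Thus $(V^b-V)/r\to0$, and both theorems follow. ∎

#### A.2.1 Proof of Lemma 3

Let $S^b$ be a maximizer for $P_t^b$. The information matrix of $P_t^b$ tends to $M$, so $|B^b|\le C$ by Lemma 1(c). Define
$$
S(x,y)=S^b(x\mathbf 1\{|x|\le b\},y)+(y-p)B^bx\,\mathbf 1\{|x|>b\}.
$$
Because $S^b(0,y)$ does not depend on $y$, we have $S\in\mathcal S$ and $B_S=B^b$. The law of the first term under $P_t$ is the law of $S^b$ under $P_t^b$. By Lemma 1(a),
$$
\|S\|_{P_t}\le1+C\big(\rho^{-1}E[|x|^2\mathbf 1\{|x|>b\}]\big)^{1/2}.
$$
This proves the first claim.

The same argument applies at any fixed ratio $\rho'>0$. If $n/N\to0$, monotonicity gives $r^b\le r(\rho';P_t^b)\le\{1+o(1)\}r(\rho')$. Now let $\rho'\downarrow0$. ∎

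#### A.2.2 Proof of Lemma 4

In Step 1, the score at $\beta$ is $O_P(\sqrt{\epsilon n})$. Restrict the Hessian to the points in a fixed large ball. The law of large numbers then shows that, with probability tending to one, the negative Hessian exceeds $C^{-1}\epsilon nI$ on the unit ball around $\beta$. By concavity, $|\hat\beta_0-\beta|=O_P(m^{-1/2})$, where $m\sim\epsilon n$.

Condition on $\hat\beta_0$ with $|\hat\beta_0-\beta|\le1/b$. Let $\nu$ be the covariate distribution of $P$ weighted by $E_P\{|y-p(x,\hat\beta_0)|\mid x\}$. This weight is at most $C\phi$.

*The number retained.* Let $n_1=\sum_i\delta_i$ in Step 2. We have $G_{i+1}\succeq(1-\rho/2)(G_i+\delta_ix_ix_i^T)$, and a retained point has $x_i^TG_i^{-1}x_i>1$. Therefore
$$
\det G_{i+1}\ge e^{-d\rho}2^{\delta_i}\det G_i .
$$
Since $G_i\preceq(1+n_1b^2)I$, we get $n_1\log2\le dm+d\log(1+n_1b^2)$. As $b^2\le m$ for large $N$, this gives $n_1\le Cm$ deterministically. Summing the recursion also gives $T_1^{-1}\sum_iG_i\preceq2A$.

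*Comparison of matrices.* Let $\bar A=E(A\mid\hat\beta_0)$ and
$$
\tilde A=I+m^{-1}\sum_i\int xx^T\mathbf 1\{x^TG_i^{-1}x>1\}\,d\nu .
$$
Since $n_1\le Cm$, every matrix $B$ with $d$ columns and every $\lambda\ge0$ satisfy
$$
\operatorname{tr}(B\bar AB^T)\le|B|^2+C\lambda+\rho^{-1}\int(|Bx|^2-\lambda)_+\,d\nu . \tag{14}
$$

For any vector $v$, at least half of the indices $i$ satisfy $v^TG_iv\le4v^TAv$. For these indices, $(v^Tx)^2>4v^TAv$ implies $x^TG_i^{-1}x>1$. Summing over them gives
$$
\rho^{-1}\int\{(v^Tx)^2-4v^TAv\}_+\,d\nu\le2v^T\tilde Av . \tag{15}
$$
Together, (14) and (15) give $\bar A\preceq C(A+\tilde A)$.

The difference $A-\tilde A$ is a martingale sum, and $\bar A\succeq I$. Thus
$$
E|\bar A^{-1/2}(A-\tilde A)\bar A^{-1/2}|^2\le m^{-2}E\sum_i\delta_i|\bar A^{-1/2}x_i|^4\le db^2/m\to0 .
$$
Consequently, with probability tending to one, $\bar A\preceq CA$ and $\tilde A\preceq2A$.

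*Part (a).* Given the past, $x_i$ and $\delta_i=1$, the response is logistic with coefficient $\beta^*=\beta-\hat\beta_0$. The un-weighted score at $\beta^*$ is therefore a martingale, with covariance at most $m\bar A$. The gradient of the penalty is $m\beta^*=O_P(\sqrt m)$. So the gradient of the objective at $\beta^*$, multiplied by $A^{-1/2}$, is $O_P(\sqrt m)$.

On $\{\beta':|A^{1/2}(\beta'-\beta^*)|\le1/b\}$ we have $|x_i^T\beta'|\le2$, so the negative Hessian exceeds $C^{-1}mA$. Since $m^{-1/2}=o(1/b)$, concavity proves (a).

*Part (b).* Apply (15) to the columns of $A^{-1/2}$ and sum. This gives $\int(|A^{-1/2}x|^2-4d)_+\,d\nu\le4d\rho$. Now use
$$
(|\ell|^2-4d)_+\le|y-p(x,\hat\beta_1)|\,(|A^{-1/2}x|^2-4d)_+ .
$$
By (a), $|y-p(x,\hat\beta_1)|\le2|y-p(x,\hat\beta_0)|$ for all $|x|\le b$, with probability tending to one.

*Part (c).* Take $B=B^b$ and $\lambda=4$ in (14). By Lemma 1(c), $\operatorname{tr}\{B^b\bar A(B^b)^T\}\le C$. Markov's inequality gives $|B^bA^{1/2}|=O_P(1)$, and $\sqrt{r^b}=\langle L,B^b\rangle\le s|B^bA^{1/2}|$.

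Conversely, $S=\tilde L\ell$ belongs to $\mathcal S$ and has $\langle L,B_S\rangle=s$. By part (b) and Lemma 1(b), $\|S\|_P\le2[\ell]\le C$. Hence $s^2\le Cr(\rho;P)$. ∎

#### A.2.3 Proof of Lemma 5

All expectations are under $Q$. Put $\lambda'=\lambda+\epsilon$, $\mu=ES$, and
$$
f(c)=E|S|^2-E\min(|S-c|^2,\lambda').
$$
By (9), $EH(S,c,\lambda)\ge f(c)$. Also $f(0)=E(|S|^2-\lambda')_+\ge0$ and $\sup_cf(c)=\Gamma_{\lambda'}(S)+|\mu|^2$. Taking $w$ concentrated at $0$ gives
$$
E|S|^2\le\lambda'+f(0)/\rho\le\Lambda+\epsilon\le3/\epsilon . \tag{16}
$$

If $|c|>\epsilon^{-3}$, Markov's inequality gives
$$
f(c)\le E|S|^2-\lambda'+\lambda'Q(|S|>\epsilon^{-3}/2)\le f(0)+C\epsilon^4 .
$$
Moreover, $f$ is $2\sqrt{\lambda'}$-Lipschitz. It follows that
$$
\max_{c\in\mathcal C}f(c)\ge\Gamma_{\lambda'}(S)+|\mu|^2-C\epsilon^4 . \tag{17}
$$

If $\rho\ge\epsilon^3$, every point mass is an allowed $w$. Then (17) gives $\Lambda\ge\lambda+\Gamma_{\lambda'}(S)/\rho-C\epsilon\ge\|S\|^2-C\epsilon$.

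If $\rho<\epsilon^3$, put mass $\rho\epsilon^{-3}$ on the best grid point and the rest on $0$. This gives $\Lambda\ge\epsilon^{-3}\max_{\mathcal C}f$, so $\Gamma_{\lambda'}(S)+|\mu|^2\le C\epsilon^2$. Consider any design, with $\alpha=Ea$.

- If $\alpha>\epsilon$, then (4) gives $J(a,S)\le\lambda'\alpha+C\epsilon^2\le(\lambda'+C\epsilon)\alpha$.
- If $\alpha\le\epsilon$, use $|\operatorname{cov}(a,S)|^2\le\alpha E(a|S-\mu|^2)$ in (3). This gives
$$
J(a,S)\le\frac{E(a|S-\mu|^2)}{1-\alpha}\le(1+C\epsilon)E(a|S|^2)+\frac{C\alpha|\mu|^2}{\epsilon}\le(1+C\epsilon)\{\lambda'\alpha+f(0)\}+C\epsilon\alpha .
$$

The last bound thus holds for every design, after enlarging $C$. Lemma 1(a) and (16) complete the proof. ∎

#### A.2.4 Proof of Lemma 6

Condition on Steps 1 and 2, on the event $\mathcal E$. Let $\Delta_i=E_Q\hat\Delta_i$, and define
$$
Z=\max_{\vartheta\in\Theta}\frac1T\sum_i\langle\Delta_i,\vartheta-\vartheta_i\rangle,\qquad \Xi=E(1+\bar\sigma^2+\bar\kappa).
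$$
The quantity $\Xi$ is finite by (10).

*The regret.* Both $\operatorname{diam}\Theta$ and the cardinality of $\mathcal C$ are at most $\epsilon^{-C}$. By (9), (11) and $|\ell|\le b$,
$$
E_P|\hat\Delta_i|^2\le\epsilon^{-C}\rho^{-1}b^2(1+\sigma_i^2+\kappa_i),\qquad |E_P\hat\Delta_i-\Delta_i|\le\epsilon^{-C}\zeta(1+\sigma_i^2+\kappa_i).
$$
Projection does not increase distances. Expanding $|\vartheta_i+\eta\hat\Delta_i-\vartheta|^2$ and summing gives, for every $\vartheta\in\Theta$,
$$
\frac1T\sum_i\langle\hat\Delta_i,\vartheta-\vartheta_i\rangle\le\frac{(\operatorname{diam}\Theta)^2}{2\eta T}+\frac\eta{2T}\sum_i|\hat\Delta_i|^2 .
$$
The right side has expectation at most $\epsilon^{-C}\zeta\Xi$. The two martingale averages
$$
T^{-1}\sum_i(\hat\Delta_i-E_P\hat\Delta_i),\qquad T^{-1}\sum_i\langle\hat\Delta_i-E_P\hat\Delta_i,\vartheta_i\rangle
$$
have second moments at most $\epsilon^{-C}\zeta^2\Xi$. Since $\Xi\ge1$, these bounds give
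$$
EZ_+\le\epsilon^{-C}\zeta\,\Xi . \tag{18}
$$

*A pathwise inequality.* Let $a=\chi'(|v-c|^2-\lambda)$. From $\chi(u)\le u\chi'(u)$,
$$
H(v,c,\lambda)\le2\{c+a(v-c)\}^Tv-\{a|v|^2+(1-a)|c|^2\}-\lambda a .
$$
Take $v=S_i(z_i)$, $c=c_i$ and $\lambda=\lambda_i$, and take expectations under $Q$. By (10), $E_Q(\psi_i^TS_i)=\rho\langle B_i,D_i\rangle$. Hence
$$
\Lambda_{w_i}(S_i,\lambda_i)\le2\langle B_i,D_i\rangle-\sigma_i^2-\lambda_i(\kappa_i-1).
$$
For $\vartheta=(B,\lambda,\omega)$ with associated distribution $w$, the definition of $\hat\Delta_i$ then gives
$$
\begin{aligned}
\langle\Delta_i,\vartheta-\vartheta_i\rangle
&=2\langle\tilde L-D_i,B-B_i\rangle+(\kappa_i-1)(\lambda-\lambda_i)+\Lambda_w(S_i,\lambda_i)-\Lambda_{w_i}(S_i,\lambda_i)\\
&\ge\sigma_i^2+2\langle\tilde L-D_i,B\rangle+\lambda(\kappa_i-1)+\Lambda_w(S_i,\lambda_i)-2\langle\tilde L,B_i\rangle .
\end{aligned}
$$
Average over $i$, use the convexity of $\Lambda_w$, and maximize over $\vartheta$. The left side of (12) is then at most
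$$
Z+2\langle\tilde L,\bar B\rangle-\Lambda,\qquad \Lambda=\max_w\Lambda_w(\bar S,\bar\lambda),
$$
where bars denote averages over $i$.

If $\Lambda>2/\epsilon$, then $2\langle\tilde L,\bar B\rangle-\Lambda<0$. Otherwise Lemma 5 applies. The function $\bar S$ belongs to $\mathcal S$ with matrix $\bar BA^{-1/2}$, so $\langle\tilde L,\bar B\rangle\le\sqrt{\tilde r}\,\|\bar S\|_Q$. Therefore
$$
2\langle\tilde L,\bar B\rangle-\Lambda\le2\sqrt{\tilde r}\,\|\bar S\|_Q-\frac{\|\bar S\|_Q^2-C\epsilon}{1+C\epsilon}\le(1+C\epsilon)\tilde r+C\epsilon .
$$
In both cases, the left side of (12) is at most $(1+C\epsilon)\tilde r+C\epsilon+Z$.

Taking expectations and using (18) gives $\Xi\le C/\epsilon+o(1)\Xi$, so $\Xi\le C/\epsilon$. A second use of (18) shows that $Z\le\epsilon$ with probability tending to one. Since $\tilde r\ge1/C$, (12) follows. ∎

### A.3 Proofs for the comparisons

#### A.3.1 Proof of Proposition 1

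By Lemma 1(e),
$$
\operatorname{tr}(B_0\Sigma_h^{-1}B_0^T)=\frac{E(\phi h|B_0x|^2)}{4E(\phi h)}\le1 .
$$
The Cauchy–Schwarz inequality then gives $r(0)=\langle L,B_0\rangle^2\le\operatorname{tr}(L\Sigma_hL^T)$.

Equality requires $|B_0x|=2$ with positive probability. If $x$ is continuous, the polynomial $|B_0x|^2-4$ must then vanish identically, so $B_0x$ is a constant vector $v$ with $|v|=2$. Since $|S_0|\le1$, this forces $S_0=(y-\frac12)v$, and centering gives $Ey=\frac12$. The design $a=y$ then has $Ea=\frac12$ and $J(a,S_0)=1$. Thus $\|S_0\|_{1/2}^2\ge2$, a contradiction.

If $r(0)>0$, some row $v^T$ of $B_0$ has $Lv\ne0$, and $v^Tx$ is bounded. Conversely, given such a $v$, the function $S=(y-\frac12)(v^Tx)Lv$ is bounded. Lemma 1(b) gives $\|S\|_0<\infty$, and $\langle L,B_S\rangle=|Lv|^2>0$. ∎

#### A.3.2 Proof of Proposition 2

Minimizing over $g(x)$ pointwise gives
$$
\min_{S\in\mathcal S:\,B_S=B}E(a|S|^2)=\operatorname{tr}\{B\mathcal I(a)B^T\}, \tag{19}
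$$
with the minimum attained exactly when $E(aS\mid x)=0$. Hence
$$
r_c(\rho)=\inf_{a:\,Ea\le\rho}\ \sup_{S\in\mathcal S}\{2\langle L,B_S\rangle-\rho^{-1}E(a|S|^2)\}.
$$
Singular designs do not change the infimum, because they can be mixed with a small uniform design.

The set of designs is convex and weak-* compact. The objective is affine and continuous in $a$, and concave and continuous in $S$. The minimax theorem of Sion (1958) therefore gives
$$
r_c(\rho)=\sup_S\{2\langle L,B_S\rangle-[S]^2\}.
$$
Likewise, $r(\rho)=\sup_S\{2\langle L,B_S\rangle-\|S\|^2\}$. Lemma 1(b) now yields $r\le r_c\le4r$.

In the intercept-only model with $L=1$, we have $\Gamma_\lambda(y)=\{q(1-q)-q\lambda\}_+$ and $\mathcal I(a)\le Ea/4$. This proves (8). Taking $\rho=q\to0$ shows that $4$ is sharp.

For strictness, suppose that equality holds for a design $a$. Let $S$ be a centered maximizer in (5), with matrix $B$ and optimal $\lambda$. Then
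$$
\operatorname{tr}\{B\mathcal I(a)B^T\}\le E(a|S|^2)\le\lambda\rho+E(|S|^2-\lambda)_+\le\lambda\rho+\Gamma_\lambda(S)=\rho .
$$
Since $r(\rho)\le\operatorname{tr}\{L\mathcal I(a)^{-1}L^T\}\operatorname{tr}\{B\mathcal I(a)B^T\}$, all three inequalities are equalities. They give, respectively:

- $E(aS\mid x)=0$;
- $|S|^2\le\lambda$ on $\{a<1\}$, and $|S|^2=\lambda$ on $\{0<a<1\}$;
- $c=0$ minimizes $e(c)=E\min(|S-c|^2,\lambda)$.

If $\lambda=0$, the first two facts show that $S(x,0)=S(x,1)=0$ whenever $\min(a_0,a_1)<1$. Then $Bx=0$ with positive probability. Continuity of $x$ forces $B=0$, contradicting $r(\rho)>0$.

If $\lambda>0$, choose a unit vector $v$ with $e_1=E[|v^TS|\mathbf 1\{|S|^2=\lambda\}]>0$. Use concavity of $\min(\cdot,\lambda)$ off the set $\{|S|^2=\lambda\}$, and compute directly on that set. This gives
$$
e(tv)+e(-tv)-2e(0)\le2t^2-2te_1,
$$
which is negative for small $t>0$. This contradicts the third fact. ∎

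#### A.3.3 Proof of Proposition 3

Put $R=\sqrt{2\log(1/\rho)}$ and $X=\Omega^{-1/2}(x_\circ-\mu)$.

Let $\|S\|_\rho\le1$. Let $B_\circ$ consist of the columns of $B_S$ corresponding to $x_\circ$, and let $\sigma$ be the largest singular value of $B_\circ\Omega^{1/2}$. There are unit vectors $u$ and $v$ such that $u^TB_Sx=\alpha_0+\sigma v^TX$ with $\alpha_0\ge0$.

Fix $t\in(0,1)$. The event $\{v^TX\ge tR,\ |X|\le R\}$ has probability at least $\exp\{-t^2R^2/2-O(R)\}$, and $\phi\ge e^{-CR}$ on it. Since $\rho=e^{-R^2/2}$, Lemma 1(c) gives $(\sigma^2t^2R^2-4)_+\to0$. Letting $t\uparrow1$, we get $\sigma\le\{2+o(1)\}/R$. Hence
$$
|\langle L,B_S\rangle|\le\{2+o(1)\}\|L_\circ\Omega^{-1/2}\|_*/R .
$$

For the reverse inequality, let $U$ be the polar factor of $L_\circ\Omega^{-1/2}$, and take
$$
S=(2/R)(y-\tfrac12)U\Omega^{-1/2}x_\circ .
$$
Then $\langle L,B_S\rangle=2\|L_\circ\Omega^{-1/2}\|_*/R$ and $|S|\le(|X|+C)/R$. Thus $E|S|^2\to0$, and $E(|S|^2-t^2)_+=o(\rho)$ for every $t>1$. Lemma 1(b) gives $\|S\|_\rho\le1+o(1)$. ∎

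### A.4 The example in Remark 1

Take $d=L=1$ and $\beta_t=0$. Let $t_0=1$ and $t_j=4^jt_{j-1}$. Give $x$ mass $2^{-j}t_j^{-2}$ at $t_j$ for each $j\ge1$, and put the remaining mass at $1$. Assumption 1 holds.

Consider $N=t_j^2$ and $n=j$. Proposition 2, applied to the design $\mathbf 1\{x=t_j\}$, gives $r_N/n\le2^{j+2}t_j^{-2}$.

With probability at least $1-2^{1-j}$, no covariate in the full data exceeds $t_{j-1}$. Condition on this event, whose probability does not depend on $\beta$. By Lemmas 1(b) and 2, any procedure retaining at most $n$ points then has Fisher information at most $4nt_{j-1}^2$ for $\beta$.

Since $4nt_{j-1}^2\cdot r_N/n\to0$, the laws of the transcript under $\beta=0$ and $\beta=K\sqrt{r_N/n}$ merge in total variation for every fixed $K$. Both laws of the data lie in $\mathcal U_N$ for large $j$. No such procedure can therefore satisfy the conclusion of Theorem 2.
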